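# A Short Proof of the Dichotomy for Holant Problems on 4-regular Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holant problems are partition functions of tensor networks. Huang and Fu classified the complexity of the Boolean Holant problem defined by one complex-valued 4-ary signature, through a case analysis of the finite subgroups of $\mathrm{SL}(2,\mathbb C)$. We give a short proof of their theorem, quoting only dichotomies that they also use. In the main case we show that either the problem is #P-hard or some $4\times4$ matrix form of the signature has rank at most two, and that rank two leads to $\#\mathrm{CSP}^2$. The tetrahedral, octahedral and icosahedral groups are handled together, by the fact that none of them lies on a quadric.

## 1 Introduction

A dichotomy theorem shows that each counting problem in a given family is either computable in polynomial time or #P-hard. For Boolean Holant problems, classifications were obtained for symmetric signatures [5], for real signatures [17], and for complex signature sets containing a nonzero signature of odd arity [16]. The first even-arity cases are the six-vertex and eight-vertex models [4, 2].

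Huang and Fu [13] proved the dichotomy for an arbitrary complex 4-ary signature $f$. The difficulty arises when all binary gadgets have finite order, so that they cannot be used for interpolation. Huang and Fu construct a sequence of finite subgroups of $\mathrm{SL}(2,\mathbb C)$, compute normalizers, and solve for the entries of $f$ group by group. They also prove a second eight-vertex dichotomy, with equality on the edges.

Finite groups of binary gadgets also organize the work of Xia [18], Liu and Meng [14], and Zhou [19]. More general dichotomies are now known for conjugate-closed sets [11], for all Boolean signature sets [15], and, with a different kind of criterion, for every finite domain [20]. Their proofs are long, and we use none of them.

In this paper, we reprove the theorem of Huang and Fu in full (Theorem 6.1). Instead of solving for $f$, we bound one number: the least rank $\rho(f)$ of a matrix form of $f$. If $\rho(f)\le1$, then $f$ is a product of binary signatures. If $\rho(f)=2$, then interpolating a projection gives the 4-ary equality in a suitable basis. If $\rho(f)\ge3$, then the group is cyclic of order two or the Klein four-group, and the ordinary eight-vertex dichotomy gives hardness. No subgroup sequences, normalizers, or lists of group elements are needed.

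Several ingredients come from earlier work. Lemma 2.2, Section 4 and the pigeonhole step in Lemma 6.1 are condensed from [13], and are proved again here. Möbius transformations are used for a similar purpose in [2, 13]. For algebraic entries, finiteness of the whole group of binary gadgets appears in [14]. Lemma 5.1 is essentially a known property of four-qubit graph states [12], and Lemma 6.2 uses the standard commutation argument for stabilizer codes [10]. Our contribution is the reduction to the rank $\rho$ and the arguments that bound it.

Section 2 fixes notation and states the results we quote. Section 3 gives the reduction from $\#\mathrm{CSP}^2$. Section 4 treats degenerate binary signatures, and Section 5 treats signatures in eight-vertex form. Section 6 proves the main theorem.

## 2 Preliminaries and notation

A signature of arity $k$ is a map $\{0,1\}^k\to\mathbb C$. An instance of $\mathrm{Holant}(\mathcal F)$ is a multigraph whose vertices carry signatures from $\mathcal F$, with the incident edges as ordered inputs. Its value is the sum, over all 0-1 edge assignments, of the product of the vertex values. In $\mathrm{Holant}(h\,|\,\mathcal F)$ every edge is subdivided by the symmetric binary signature $h$. Thus $\mathrm{Holant}(=_2|\,\mathcal F)$ is $\mathrm{Holant}(\mathcal F)$. Arithmetic is exact in a fixed finitely generated field, and none of our arguments requires algebraic entries.

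A symmetric signature is written $[g_0,\dots,g_k]$, by Hamming weight. We identify binary signatures with elements of the space $\mathbb M$ of $2\times2$ complex matrices, and put

$$X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad D_t=\begin{pmatrix}1&0\\0&t\end{pmatrix},\quad D=D_{-1},\quad J=DX,\quad Z=\frac1{\sqrt2}\begin{pmatrix}1&1\\ \mathfrak i&-\mathfrak i\end{pmatrix}.$$

So $(=_2)=I$ and $(\ne_2)=X$.

For a 4-ary signature $g$, the matrix $M(g)$ has rows indexed by $x_1x_2$ and columns by $x_3x_4$. It acts on $\mathbb M$: the *loop* $M(g)h$ is obtained by connecting $x_3,x_4$ to $h$, and $M(g)^Th$ by connecting $x_1,x_2$ to $h$. The *matrix forms* of $g$ are the matrices obtained in this way after permuting the inputs, and $\rho(g)$ is their least rank. A *modification* applies an invertible matrix to one input. Modifications do not change $\rho$.

We say that $g$ has *eight-vertex form* if

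$$M(g)=\begin{pmatrix}a&0&0&b\\0&c&d&0\\0&w&z&0\\y&0&0&x\end{pmatrix}.\tag{1}$$

Its *outer pair* is $(a,x)$, and its *inner pairs* are $(b,y),(c,z),(d,w)$. Permuting the inputs permutes the inner pairs arbitrarily, possibly reversing some of them. The matrix (1) is the direct sum of the *outer block* $\left(\begin{smallmatrix}a&b\\y&x\end{smallmatrix}\right)$ and the *inner block* $\left(\begin{smallmatrix}c&d\\w&z\end{smallmatrix}\right)$.

We say that $g$ has *H-form* if it vanishes on all inputs of weight less than two, or on all inputs of weight greater than two.

### 2.1 Results from group theory

**Theorem 2.1** (Burnside; see [9]). *A subgroup of $\mathrm{GL}(n,\mathbb C)$ whose elements have bounded order is finite.*

**Theorem 2.2** (see [8]). *A finite subgroup $G\ni -I$ of $\mathrm{SL}(2,\mathbb C)$ is conjugate to a subgroup of $\mathrm{SU}(2)$. The group $\overline G=G/\{\pm I\}$ is cyclic, dihedral, or polyhedral (that is, $A_4$, $S_4$ or $A_5$). In the polyhedral case the representation of $G$ on $\mathrm{Sym}^2\mathbb C^2$, which is the complexified rotation representation, is irreducible.*

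We also use the quaternions $\mathbb H=\mathbb R\cdot\mathrm{SU}(2)$. We have $\mathbb M=\mathbb H\oplus\mathfrak i\mathbb H$, and $\det$ is a positive definite quadratic form on $\mathbb H$. Every orthogonal map of $\mathbb H$ has the form

$$Y\mapsto pYq\quad\text{or}\quad Y\mapsto p\,\mathrm{adj}(Y)\,q,\tag{2}$$

where $p,q$ are unit quaternions and $\mathrm{adj}(Y)=JY^TJ^T$ is the adjugate [8].

### 2.2 Gadgets, holographic transformations, and polynomial interpolation

A gadget is an instance with ordered dangling edges. Adding its signature to $\mathcal F$ does not change the complexity. For $T\in\mathrm{GL}(2,\mathbb C)$ and $g$ of arity $k$, write $Tg=T^{\otimes k}g$. A holographic transformation gives

$$\mathrm{Holant}(h\,|\,\mathcal F)\equiv_T\mathrm{Holant}(T^ThT\,|\,T^{-1}\mathcal F).$$

See [1] for both facts.

Throughout, $f$ is a fixed 4-ary signature and $\hat f=Z^{-1}f$. Since $Z^TZ=X$, we have $\mathrm{Holant}(f)\equiv_T\mathrm{Holant}(\ne_2|\,\hat f)$.

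**Lemma 2.1.** *Let $N$ be the matrix of a binary or 4-ary signature in $\mathcal F$, with $\operatorname{rank}N=\operatorname{rank}N^2=2$. Let $\Pi_N$ be the projection onto the image of $N$ along its kernel. Then $\mathrm{Holant}(\mathcal F,\Pi_N)\le_T\mathrm{Holant}(\mathcal F)$. If no positive power of $N$ is a multiple of $\Pi_N$, the same holds for every $\alpha N+\beta\Pi_N$.*

*Proof.* Chains realize the powers $N^k$, $k\ge1$, so we may assume that none is a multiple of $\Pi_N$. They are then pairwise nonproportional. By the Cayley–Hamilton theorem on the image of $N$, they lie in the plane spanned by $N$ and $\Pi_N$. The value of an instance with $m$ occurrences of $\alpha N+\beta\Pi_N$ is a homogeneous polynomial of degree $m$ in $(\alpha,\beta)$. We recover it from its values at $N,\dots,N^{m+1}$. ∎

Call a signature set *closed* if it contains $=_2$, is closed under gadgets and scalar multiples, and satisfies $\mathrm{Holant}(\mathcal F)\le_T\mathrm{Holant}(f)$ for each finite subset $\mathcal F$. Let $\mathcal S$ be the set generated from $f$ and $=_2$ by gadgets, scalar multiples, and the operation $N\mapsto\Pi_N$. It is closed by Lemma 2.1. Let $\mathcal B$ be the set of its binary members.

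**Lemma 2.2.** *Suppose $\hat f$ does not have eight-vertex form. For every basis $u,v$ of $\mathbb C^2$ there is $h\in\mathcal B$ with $u^Thu\ne0$ or $v^Thv\ne0$. In particular, $\mathcal B\not\subseteq\operatorname{span}(I,J)$.*

*Proof.* Suppose not. Taking $h=I$ shows that $u,v$ are multiples of the two columns of $Z$. Since $Z^{-1}=XZ^T$, every loop of $\hat f$ with $\ne_2$ then has zero diagonal. So any two entries of $\hat f$ of weight one sum to zero, and so do any two of weight three. All these entries therefore vanish, a contradiction. For the last assertion, take $u,v$ to be the columns of $Z$. ∎

**Definition 2.1.** We call $f$ *periodic* if $\hat f$ does not have eight-vertex form and every nonzero member of $\mathcal B$ has a positive power that is a nonzero scalar matrix.

**Lemma 2.3.** *If $f$ is periodic, then $G=\mathcal B\cap\mathrm{SL}(2,\mathbb C)$ is a finite group closed under transposition, and $\mathcal B$ consists of the scalar multiples of its elements.*

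*Proof.* The set $G$ is closed under products and transposition, and its elements have finite order. So only finiteness needs proof.

Let $K$ be the field generated by the entries of $f$. Every member of $\mathcal S$ is a multiple of a $K$-valued signature. If $h\in G$ has eigenvalues $\zeta^{\pm1}$, then $(\zeta+\zeta^{-1})^2=(\operatorname{tr}h)^2/\det h\in K$. The algebraic numbers in a finitely generated field form a number field. Hence the root of unity $\zeta$ has bounded degree, and thus bounded order. Apply Theorem 2.1. ∎

**Lemma 2.4.** *Let $f$ be periodic and let $s=UU^T\in\mathcal B$ be invertible. Then $U^{-1}\mathcal S$ is closed, and its set of binary members is $U^{-1}\mathcal BU$.*

*Proof.* Joining two inputs of transformed signatures by an edge amounts to joining the original inputs through $U^{-T}U^{-1}=s^{-1}\in\mathcal B$. A binary signature $h$ becomes $U^{-1}hU^{-T}=U^{-1}(hs^{-1})U$. ∎

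### 2.3 Tractable signature classes and known dichotomies

Let $\omega=e^{\pi\mathfrak i/4}$. Angle brackets denote closure under tensor products and permutations of inputs.

- $\mathcal T$ consists of the unary and binary signatures. Thus $\rho(f)\le1$ implies $f\in\langle\mathcal T\rangle$.
- $\mathcal M$ consists of the signatures supported on inputs of weight at most one.
- $\mathcal P$ consists of the products of unary functions, binary equalities and binary disequalities.
- $\mathcal A$ consists of the signatures $\lambda\,\chi\,\mathfrak i^{Q}$, where $\lambda\in\mathbb C$, $\chi$ is the indicator of an affine subspace over $\mathbb Z_2$, and $Q=\sum a_jx_j+2\sum_{j<k}b_{jk}x_jx_k$ with integers $a_j,b_{jk}$.
- $\mathcal L$ consists of the signatures $g$ such that $(D_\omega^{\sigma_1}\otimes\dots\otimes D_\omega^{\sigma_k})g\in\mathcal A$ for every $\sigma$ in the support of $g$.

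The classes $\mathcal A$ and $\mathcal P$ are closed under gadgets [1]. So is $\mathcal L$: twisting every vertex according to one nonzero term of the gadget puts $I$ or $D_{\mathfrak i}$ on each internal edge, and an affine signature cancels this factor.

The pair $(h\,|\,\mathcal F)$ is *$\mathscr C$-transformable* if $T^ThT\in\mathscr C$ and $T^{-1}\mathcal F\subseteq\mathscr C$ for some invertible $T$. When $h=I$ we say this of $\mathcal F$ itself. All signature sets below are finite.

**Theorem 2.3** ([4, 2]). *Let $g$ have the form (1).*

1. *If $a=x=0$, then $\mathrm{Holant}(\ne_2|\,g)$ is computable in polynomial time when $g\in\mathcal A\cup\mathcal P$ or each inner pair contains a zero. It is #P-hard otherwise.*
2. *If $ax\ne0$, then it is #P-hard unless $(\ne_2|\,g)$ is $\mathcal A$-, $\mathcal P$- or $\mathcal L$-transformable.*

The problem $\#\mathrm{CSP}^2(\mathcal F)$ is the counting constraint satisfaction problem in which each variable occurs an even number of times. It reduces to $\mathrm{Holant}(\mathcal F,=_4)$, because $=_4$ realizes all equalities of even arity. We quote its dichotomy in the usual form without pinning signatures, as in [13].

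**Theorem 2.4** ([7]). *$\#\mathrm{CSP}^2(\mathcal F)$ is computable in polynomial time if $\mathcal F\subseteq\mathcal P$, $\mathcal F\subseteq\mathcal A$, $\mathcal F\subseteq\mathcal L$ or $D_\omega\mathcal F\subseteq\mathcal A$. It is #P-hard otherwise.*

The next two theorems are used only in Section 4.

**Theorem 2.5** ([16, Lemma 35 of the full version]). *$\mathrm{Holant}(\mathcal F,[1,0])$ is #P-hard unless $\mathcal F$ is contained in $\langle\mathcal T\rangle$, $\langle Z\mathcal M\rangle$ or $\langle ZX\mathcal M\rangle$, or is $\mathcal A$-, $\mathcal P$- or $\mathcal L$-transformable.*

**Theorem 2.6** ([3, Lemma 5.2 and Theorem 5.3]). *$\mathrm{Holant}(\ne_2|\,\mathcal F,=_3)$ is #P-hard unless $\mathcal F\subseteq\mathcal P$ or $D_t\mathcal F\subseteq\mathcal A$ for some root of unity $t$.*

As in [13], we write $f\in\mathcal H$ if $\hat f$ has H-form and its restriction to inputs of weight two satisfies the tractability criterion of Theorem 2.3(1).

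**Definition 2.2.** We call $f$ *settled* if $\mathrm{Holant}(f)$ is #P-hard, or $f$ lies in $\langle\mathcal T\rangle\cup\langle Z\mathcal M\rangle\cup\langle ZX\mathcal M\rangle\cup\mathcal H$, or $f$ is $\mathcal A$-, $\mathcal P$- or $\mathcal L$-transformable.

We must show that every $f$ is settled. If $O^TO=I$, then $Z^{-1}OZ$ is diagonal or antidiagonal. It follows that $Of$ is settled exactly when $f$ is.

**Lemma 2.5.** *If $\hat f$ has H-form or eight-vertex form, then $f$ is settled. If $f\in\mathcal H$, then $\mathrm{Holant}(f)$ is computable in polynomial time.*

*Proof.* In every nonzero term of an instance of $\mathrm{Holant}(\ne_2|\,\hat f)$, the average weight at a copy of $\hat f$ is two. If $\hat f$ has H-form, only its entries of weight two can therefore contribute, and Theorem 2.3(1) applies. A signature (1) with $ax=0$ has H-form. Theorem 2.3(2) covers $ax\ne0$. ∎

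## 3 Reductions from $\#\mathrm{CSP}^2$

Call a 4-ary signature $g$ *split* if the column space and the row space of $M(g)$, viewed in $\mathbb M$, are each spanned by $I$ and a matrix with distinct eigenvalues.

**Lemma 3.1.** *If $f$ is periodic and $\mathcal S$ contains a split signature $g$, then $f$ is settled.*

*Proof.* Each of the two spaces has a basis of complementary rank-one idempotents, say $p_0,p_1$ and $q_0,q_1$. So $g=\sum m_{ij}\,p_i\otimes q_j$ for an invertible matrix $m$, and $\operatorname{tr}(p_ip_j)=\operatorname{tr}(q_iq_j)=\delta_{ij}$.

Connect $x_3,x_4$ of $g$ to $x_4',x_3'$ of a second copy, and order the remaining inputs as $x_1,x_2,x_2',x_1'$. The matrix $N$ of this gadget acts by

$$NY=\sum_{i,j}(mm^T)_{ij}\operatorname{tr}(p_jY)\,p_i .$$

Since $mm^T$ is invertible, $\operatorname{rank}N=\operatorname{rank}N^2=2$ and $\Pi_NY=\sum_i\operatorname{tr}(p_iY)p_i$. Write $p_i=u_iv_i^T$, so that $v_i^Tu_j=\delta_{ij}$. As a signature,

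$$\Pi_N=\sum_i u_i\otimes v_i\otimes v_i\otimes u_i\in\mathcal S .$$

By Lemma 2.2, some loop $s=\sum_i(v_i^Thv_i)\,u_iu_i^T$ on the middle inputs, with $h\in\mathcal B$, is nonzero. It lies in $\mathcal B$, so it is invertible. Rescaling $u_i$ and $v_i$ by reciprocal factors, we may assume $s=UU^T$, where $U$ has columns $u_0,u_1$. Then $sv_i=u_i$. Modifying the middle inputs of $\Pi_N$ by $s$ gives $u_0^{\otimes4}+u_1^{\otimes4}=U(=_4)$.

By Lemma 2.4, the closed set $U^{-1}\mathcal S$ contains $=_4$, $U^{-1}f$ and $U^{-1}sU=U^TU$. Hence

$$\#\mathrm{CSP}^2(U^{-1}f,\ U^TU)\le_T\mathrm{Holant}(f).$$

Apply Theorem 2.4. In its first three tractable cases, $f$ is transformable with $T=U$. In the fourth, $f$ is $\mathcal A$-transformable with $T=UD_\omega^{-1}$, since

$$T^TT=D_{\mathfrak i}^{-1}(D_\omega U^TUD_\omega)D_{\mathfrak i}^{-1}\in\mathcal A.\qquad∎$$

**Corollary 3.1.** *If $f$ is periodic, $G$ spans $\mathbb M$, and $\rho(f)\le2$, then $f$ is settled.*

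*Proof.* If $\rho(f)\le1$, then $f\in\langle\mathcal T\rangle$. Otherwise, permute the inputs so that $M(f)$ has rank two. Its column space is spanned by the loops $M(f)h$ with $h\in G$, hence by two elements $p,q\in G$. Modify $x_1$ by $p^{-1}$. The column space is now spanned by $I$ and $p^{-1}q$. The latter is nonscalar of finite order, so it has distinct eigenvalues. Treating the row space in the same way at $x_3$ gives a split signature. ∎

## 4 Holant problems with a degenerate binary signature

In this section $\hat f$ has neither eight-vertex form nor H-form.

**Lemma 4.1.** *If $\mathrm{Holant}(f,v)\le_T\mathrm{Holant}(f)$ for a nonzero unary signature $v$, then $f$ is settled.*

*Proof.* We construct signatures on the right-hand side of $\mathrm{Holant}(\ne_2|\,\hat f,Z^{-1}v)$. Suppose we obtain $[a,b]$ with $ab\ne0$. Then $u=Z[a,b]$ has $u^Tu=2ab\ne0$. An orthogonal transformation takes $u$ to a multiple of $[1,0]$, and Theorem 2.5 settles $f$. So assume that no such unary signature can be constructed.

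By the symmetry between 0 and 1, let $Z^{-1}v=[1,0]$. Through $\ne_2$, this pins an input to 1. Since $\hat f$ does not have H-form, it has a nonzero entry of weight at least three. As in Lemma 2.2, either $\hat f$ or one of its loops is then nonzero on the all-ones input. Pinning all but one input gives a nonzero multiple of $[0,1]$.

We can now pin to both values. Hence no two strings in the support of $\hat f$ are at Hamming distance one. The support contains a string of odd weight, which by symmetry we take to be $1110$. It also contains a string of weight at most one. There are three cases.

- The support contains strings of weights one and three at distance two. Pinning their common bits gives $[a,0,b]$.
- It contains no such strings, but contains $0000$. Pinning $x_4=0$ gives $[a,0,0,b]$.
- Otherwise its only strings of odd weight are $1110$ and $0001$, and it has none of weight two. The loop on $x_3,x_4$ gives $[a,0,b]$.

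In each case $ab\ne0$. Up to scalars, a diagonal transformation preserves $\ne_2$ and turns the new signature into $=_2$ or $=_3$. Let $f'$ be the image of $\hat f$. If we have $=_3$, then Theorem 2.6 settles $f$.

If we have $=_2$, then placing it between two copies of $\ne_2$ simulates an ordinary edge. So $\mathrm{Holant}(f',\ne_2,[1,0])\le_T\mathrm{Holant}(f)$, and we apply Theorem 2.5 to $\{f',\ne_2\}$. The two classes involving $\mathcal M$ are excluded, because $Z^{-1}(\ne_2)=[-\mathfrak i,0,\mathfrak i]$. If $f'\in\langle\mathcal T\rangle$, then $f\in\langle\mathcal T\rangle$. Finally, if $\{f',\ne_2\}$ is $\mathscr C$-transformable by $T$, then

$$T^TXT=(T^TT)(T^{-1}XT^{-T})(T^TT)\in\mathscr C .$$

So $(\ne_2|\,f')$, and hence $f$, is $\mathscr C$-transformable. ∎

**Lemma 4.2.** *If $f$ is not periodic, then $f$ is settled.*

*Proof.* Some nonzero $N\in\mathcal B$ is singular or has no scalar power. In the second case, Lemma 2.1 supplies $N-\lambda I$ for an eigenvalue $\lambda$. So in both cases we may adjoin a rank-one matrix $e=uv^T$.

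For $h\in\mathcal B$ we have $e^The=(u^Thu)\,vv^T$ and $ehe^T=(v^Thv)\,uu^T$. Using Lemma 2.2, or $e$ itself if $u,v$ are proportional, we obtain $w\otimes w$ for some $w\ne0$. Every instance of $\mathrm{Holant}(f,w)$ has an even number of occurrences of $w$, and we replace them in pairs by $w\otimes w$. Now apply Lemma 4.1. ∎

## 5 Signatures in eight-vertex form

**Lemma 5.1.** *Every 4-ary $g\in\mathcal A\cup\mathcal P$ has $\rho(g)\le2$.*

*Proof.* A member of $\mathcal P$ is a product of unary functions, or forces two inputs to be equal or unequal. In the latter case some matrix form has two zero rows.

Let $0\ne g\in\mathcal A$. Choose free variables for its affine support, and modify each of the other inputs by the affine signature $[1,1,-1]$. The result is affine with full support. After diagonal modifications it is a multiple of $(-1)^{\sum b_{jk}x_jx_k}$.

Two of $b_{12}b_{34}$, $b_{13}b_{24}$, $b_{14}b_{23}$ agree modulo 2, say the last two. Then $\left(\begin{smallmatrix}b_{13}&b_{14}\\b_{23}&b_{24}\end{smallmatrix}\right)$ is singular over $\mathbb Z_2$. So the matrix of the modified signature has at most two different rows up to sign. ∎

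**Lemma 5.2.** *If a 4-ary signature $g$ is fixed by $X^{\otimes4}$ and $D^{\otimes4}$, then $\mathrm{Holant}(g)$ is #P-hard or $\rho(g)\le2$.*

*Proof.* We have $Z^{-1}DZ=X$ and $Z^{-1}DXZ=\mathfrak iD$. So $Z^{-1}g$ is fixed by the same two operators. That is, it has eight-vertex form, with equal entries in each pair.

Apply Theorem 2.3, noting that a zero in each of the four pairs forces $g=0$. Unless the problem is #P-hard, modifications take $g$ into $\mathcal A$, $\mathcal P$ or $\mathcal L$. Diagonal modifications take a member of $\mathcal L$ into $\mathcal A$. Now use Lemma 5.1. ∎

**Lemma 5.3.** *Let $n\ge2$. Let $\mathcal S'$ be a closed set whose diagonal binary members are exactly the multiples of the matrices $D_\zeta$ with $\zeta^n=1$. If $g\in\mathcal S'$ has the form (1), then:*

1. *the two entries of each pair have the same modulus;*
2. *$\mathrm{Holant}(f)$ is #P-hard or $\rho(g)\le2$.*

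*Proof.* Let $A$ be the outer block, and let $\zeta,\zeta'$ range over the $n$th roots of unity. The loops with $D_\zeta$ show that $A$ and $A^T$ map each vector $(1,\zeta)^T$ to a multiple of some $(1,\zeta')^T$.

Let $n=2$. In the orthogonal basis $(1,\pm1)^T$, the matrix $A$ has at most one nonzero entry in each row and column. Hence $XAX=\pm A$, that is,

$$(x,y)=\pm(a,b).\tag{3}$$

Let $n\ge3$. If $A$ is invertible, its Möbius transformation permutes the $n$th roots of unity. It thus maps the unit circle to itself, preserving or reversing cyclic order. So it agrees with some map $t\mapsto\zeta't^{\pm1}$ at $n\ge3$ points, and hence everywhere. Therefore $A$ is diagonal or antidiagonal, with nonzero entries of equal modulus. If $A$ has rank one, it is a multiple of some $(1,\zeta)^T(1,\zeta')$. In all cases,

$$|a|=|x|,\qquad |b|=|y|,\qquad ab\ne0\ \Longrightarrow\ |b|=|a|\text{ and }by=ax.\tag{4}$$

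These conclusions hold for every member of $\mathcal S'$ in eight-vertex form, with any inner pair in place of $(b,y)$. This proves the first assertion.

For the second, assume $\rho(g)\ge3$. Then at most one pair is zero, since two zero pairs could be placed in the same block. Let $g_\zeta\in\mathcal S'$ be the gadget with matrix $M(g)(D_\zeta\otimes I)M(g)^T$. It has eight-vertex form, with

$$g_\zeta(0000)=a^2+\zeta b^2,\qquad g_\zeta(1111)=y^2+\zeta x^2,$$
$$g_\zeta(0101)=c^2+\zeta d^2,\qquad g_\zeta(0110)=g_\zeta(1001)=cw+\zeta dz .$$

**Case 1: $n\ge3$.** If no pair is zero, then $ax=by=cz=dw$ by (4), so both blocks are singular and $\rho(g)\le2$. Hence exactly one pair is zero. Place it in the outer block. If it is $(a,x)$, choose as $(b,y)$ an inner pair of least modulus.

Put $m=\max(|a|,|b|)$. By this choice, or by (4) if $a\ne0$, we have $0<m\le|c|,|d|$. Since $|g_\zeta(0000)|=m^2$, applying (4) to $g_\zeta$ gives $|c^2+\zeta d^2|^2\le m^4$ for every $\zeta$. Averaging over $\zeta$ gives $|c|^4+|d|^4\le m^4$, a contradiction.

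**Case 2: $n=2$.** We claim that $X^{\otimes4}g=\pm g$. If $a\ne0$, this follows from (3), because the sign is $x/a$ for every inner pair.

If $a=0$, all inner pairs are nonzero. The outer pair of $g_{-1}$ is $(-b^2,b^2)$, so (3) forces its inner pair $(cw-dz,\,cw-dz)$ to vanish. Thus the signs $z/c$ and $w/d$ agree. By permuting inputs, all three signs agree, which proves the claim.

After modifying one input by $D$ if necessary, $g$ is fixed by $X^{\otimes4}$ and $D^{\otimes4}$. Lemma 5.2 gives hardness. ∎

## 6 Proof of the main theorem

In Sections 6.1–6.3, $f$ is periodic and $G$ is the group of Lemma 2.3. By Lemma 2.2, $\overline G$ is nontrivial.

### 6.1 Cyclic and dihedral groups

**Lemma 6.1.** *If $\overline G$ is cyclic of order $n\ge2$, or dihedral of order $2n\ge6$, then $f$ is settled.*

*Proof.* Let $r\in G$ generate the cyclic subgroup of order $n$ in $\overline G$. This subgroup is unique, so transposition preserves it, and $r^T\in\operatorname{span}(I,r)$.

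We first find $s\in G$ such that $s$ and $rs$ are symmetric. If $r$ is symmetric, take $s=I$. Otherwise $r-r^T$ is a nonzero multiple of $J$, so $\operatorname{span}(I,r)=\operatorname{span}(I,J)$. By Lemma 2.2, $\overline G$ is then dihedral. Any $s$ outside the cyclic subgroup exchanges the eigenlines of $r$, which are those of $J$. So $s$ and $rs$ anticommute with $J$, and are therefore symmetric.

Write $r=U\Lambda U^{-1}$ with $\Lambda$ diagonal. Both $s'=U^{-1}sU^{-T}$ and $\Lambda s'$ are symmetric, so $s'$ is diagonal. Rescale the columns of $U$ so that $s=UU^T$. By Lemma 2.4, $\mathcal S'=U^{-1}\mathcal S$ is closed. Up to scalars, its nonzero binary members are the $D_\zeta$ with $\zeta^n=1$ and, in the dihedral case, $n$ antidiagonal matrices. Put $g=U^{-1}f$.

**Case 1: $\overline G$ is dihedral.** The diagonal plane and the antidiagonal plane of $\mathbb M$ each contain three pairwise independent members of $\mathcal S'$. The map $M(g)$ sends two of the three into the same plane. So it sends each plane into one of the two planes, and so does $M(g)^T$.

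Hence $g$ is supported on inputs of a single parity. If this parity is odd, modify one input by an antidiagonal member of $\mathcal S'$. Lemma 5.3 now gives hardness or $\rho(f)\le2$. Since $G$ spans $\mathbb M$, Corollary 3.1 applies.

**Case 2: $\overline G$ is cyclic.** Here $s=I$, so $U$ is orthogonal, and we may assume $f=g$. Both $M(f)$ and $M(f)^T$ preserve the diagonal plane, so $f$ has the form (1). By Lemma 5.3, we may assume $\rho(f)=2$ and, after permuting inputs, $\operatorname{rank}M(f)=2$. We construct a split signature and apply Lemma 3.1.

- If the inner block is zero, then $f$ is split.
- If the outer block is zero, then $\Pi_{M(f)}=\operatorname{diag}(0,1,1,0)$. Exchanging $x_2$ and $x_3$ makes this signature split.
- Otherwise both blocks have rank one. The column space is spanned by a nonzero diagonal loop $p\in\mathcal B$ and an antidiagonal matrix $q$. From $cz=dw$, $|c|=|z|$ and $|d|=|w|$ we get $cdwz\ne0$. So $q$ is invertible, and the antidiagonal matrix $p^{-1}q$ has distinct eigenvalues. Modify $x_1$ by $p^{-1}$, and treat the row space in the same way at $x_3$. ∎

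### 6.2 The Klein four-group

**Lemma 6.2.** *If $\overline G$ is the Klein four-group, then $f$ is settled.*

*Proof.* The nonscalar elements of $G$ have trace zero and square $-I$. Any two that are not proportional anticommute. Four representatives of $\overline G$ form a basis of $\mathbb M$, so by Corollary 3.1 we may assume $\rho(f)\ge3$.

Expand $f=\sum c_{pq}\,p\otimes q$ in this basis. The loop $M(f)q^{-T}=2\sum_pc_{pq}\,p$ lies in $\mathcal B$. So $(c_{pq})$ has at most one nonzero entry in each column, and likewise in each row. Hence $f=\sum_pc_p\,p\otimes\pi(p)$ for a permutation $\pi$ of $\overline G$.

Fix a nonscalar $P\in G$. Conjugation by $P$ acts as $+1$ on $I,P$ and as $-1$ on the other two basis elements. The permutation $\pi$ carries these two pairs to the two cosets of some subgroup $\{I,P'\}$ of $\overline G$. Therefore $f$ is an eigenvector of $P\otimes P^T\otimes P'\otimes P'^T$.

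Do this for each of the three ways of pairing the inputs. We obtain three operators $P\otimes P_2\otimes P_3\otimes P_4$ with eigenvector $f$. Their factors are nonscalar elements of $G$, and paired inputs carry transposed factors. We compare factors up to sign.

Two of these operators cannot anticommute, since they are invertible and share an eigenvector. So they differ in an even number of positions, which must be zero or two. If they differ in two, their product acts on those two inputs as $\pm Q\otimes Q'$, with $Q,Q'\in G$ nonscalar, and trivially on the others. The eigenspaces of $Q\otimes Q'$ have dimension two, so $\rho(f)\le2$, a contradiction.

Thus the three operators agree. Up to signs, $P_2=P_3=P_4=P^T$ and $P_4=P_3^T=P$. So for every $P\in G$ we have $P^T=\pm P$, and $f$ is an eigenvector of $P^{\otimes4}$.

Only multiples of $J$ are skew-symmetric, so $G$ contains two anticommuting symmetric matrices. An orthogonal transformation makes one of them a multiple of $D$, and the other is then a multiple of $X$. Now $f$ is an eigenvector of $D^{\otimes4}$ and $X^{\otimes4}$, with eigenvalues $\pm1$. Modifying one input by $X$ or by $D$ changes the first or the second sign, respectively. We make both signs $+1$, and Lemma 5.2 gives hardness. ∎

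### 6.3 The polyhedral groups

**Lemma 6.3.** *Let $\overline G$ be polyhedral, and let $L,L'$ be linear maps of $\mathbb M$ with $\operatorname{rank}L\ge2$. If $LY$ and $L'Y$ are linearly dependent for every $Y\in G$, then $L'$ is a multiple of $L$.*

*Proof.* The quadratic forms in $Y\in\mathbb M$ are spanned by $\det Y$ and the nine entries of $\mathrm{Sym}^2Y$. On $G$, these are the matrix coefficients of two inequivalent irreducible representations. They are linearly independent by Schur orthogonality. So no nonzero quadratic form vanishes on $G$.

Dependence of $LY$ and $L'Y$ is expressed by quadratic forms, so it holds for every $Y\in\mathbb M$. Write $L'Y=\lambda(Y)LY$ when $LY\ne0$. If $LY_1$ and $LY_2$ are independent, considering $Y_1+Y_2$ gives $\lambda(Y_1)=\lambda(Y_2)$. For fixed $Y_1$ with $LY_1\ne0$, such $Y_2$ form the complement of a proper subspace, so they span $\mathbb M$. ∎

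**Lemma 6.4.** *If $\overline G$ is polyhedral, then $\rho(f)\le2$ and $f$ is settled.*

*Proof.* Since $G$ lies on no quadric, it spans $\mathbb M$. By Corollary 3.1, it suffices to derive a contradiction from $\rho(f)\ge3$.

By Theorem 2.2, $G$ lies in a conjugate of the quaternions, which we again denote by $\mathbb H$. Let $\langle p,Y\rangle=\frac12\operatorname{tr}(p\,\mathrm{adj}\,Y)$ be the symmetric bilinear form associated with $\det$. For any ordering of the inputs, write $f=\sum_kp_k\otimes q_k$ and define the adjoint maps

$$LY=\sum_k\langle q_k,Y\rangle\,p_k,\qquad L^*Y=\sum_k\langle p_k,Y\rangle\,q_k .$$

Then $L=\frac12M(f)(J\otimes J)$ has rank at least three. For $Y\in G$, both $2LY$ and $2L^*Y$ are loops of $f$ with $Y^{-T}\in G$. So $L$ and $L^*$ map $\mathcal B$ into itself.

**Part I: $L$ is a multiple of a real partial isometry.** Let $\overline L$ be the complex conjugate of $L$ with respect to the real form $\mathbb H$. For $Y\in G$ we have $LY=cY'$ with $Y'\in G$, and so $\overline LY=\bar cY'$. By Lemma 6.3, $\overline L$ is a multiple of $L$. After rescaling $f$, the map $L$ is therefore real.

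Now $E=L^*L$ is positive semidefinite on $\mathbb H$ and has the same rank as $L$. It induces a self-map of the finite set consisting of $\{0\}$ and the lines in $\mathcal B$. Two powers $E^j,E^k$ with $1\le j<k$ induce the same self-map. By Lemma 6.3 they are proportional, so all positive eigenvalues of $E$ are equal. After another rescaling, $L=O\Pi$, where $O$ is an orthogonal map of $\mathbb H$ and $\Pi$ is an orthogonal projection.

**Part II: the rank is neither four nor three.** If $L$ has rank four, it has the form (2). Then $f$ is a product of two binary signatures, on the pairs $13|24$ or $14|23$, contrary to $\rho(f)\ge3$. Since the ordering was arbitrary, every matrix form of $f$ has rank three.

So the kernel of $\Pi$ is spanned by a unit quaternion $u$, and

$$\Pi Y=u\,\Pi_0(u^{-1}Y),\qquad\text{where}\quad \Pi_0Y=Y-\tfrac12\operatorname{tr}(Y)I .$$

The adjugate acts as $-1$ on matrices of trace zero. Applying (2) to $Y\mapsto O(uY)$ therefore gives $LY=p\,\Pi_0(u^{-1}Y)\,q$ with $p,q$ invertible. Hence modifications turn $f$ into the signature of $\Pi_0$, which is

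$$\delta_{x_1x_3}\delta_{x_2x_4}-\tfrac12\,\delta_{x_1x_2}\delta_{x_3x_4}.$$

Its matrix form with rows $x_1x_3$ and columns $x_2x_4$ is $ee^T-\frac12I_4$, where $e=(1,0,0,1)^T$. The eigenvalues are $\frac32,-\frac12,-\frac12,-\frac12$. So this matrix form has rank four, a contradiction. ∎

### 6.4 Completion of the proof

**Theorem 6.1** (Huang and Fu [13]). *Let $f$ be a complex-valued 4-ary signature. The problem $\mathrm{Holant}(=_2|\,f)$ is computable in polynomial time if one of the following holds:*

- *$f\in\langle Z\mathcal M\rangle$ or $f\in\langle ZX\mathcal M\rangle$;*
- *$f$ is $\mathcal A$-transformable, $\mathcal L$-transformable or $\mathcal P$-transformable;*
- *$f\in\mathcal H$;*
- *$f\in\langle\mathcal T\rangle$.*

*Otherwise it is #P-hard.*

*Proof.* The classes $\langle\mathcal T\rangle$, $\langle Z\mathcal M\rangle$ and $\langle ZX\mathcal M\rangle$ are tractable by [6], and $\mathcal H$ is tractable by Lemma 2.5. In the transformable cases, a holographic transformation turns each instance into an instance of a tractable problem in Theorem 2.4.

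It remains to show that $f$ is settled. By Lemma 2.5, we may assume that $\hat f$ has neither eight-vertex form nor H-form. By Lemma 4.2, we may assume that $f$ is periodic. By Lemma 2.3 and Theorem 2.2, the nontrivial group $\overline G$ is cyclic, dihedral of order at least six, the Klein four-group, or polyhedral. Lemmas 6.1, 6.2 and 6.4 cover these cases. ∎
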